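\documentclass[aps,prb,preprint,showpacs]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Bloch steps of finite height induced by a weak squeezed vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A current-biased Josephson junction in a cavity fed by squeezed vacuum is
studied, with the back-action of the junction on the field included to all
orders. In the limit of strong squeezing the DC voltage at two opposite
phases of the Bloch oscillations is found in closed form. Every even Bloch
step $n\ge4$ can then keep a {\em finite} height as the intensity of the
microwaves tends to zero. Without back-action the height vanishes as the
power $n/2$ of the intensity. The fourth step reaches about $94\%$ of an
upper bound. For arbitrary squeezing, the second step is enhanced at the
parametric threshold by a factor inversely proportional to the coupling to
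the field. The back-action also opens the first step, so the doubling of the
interval between the steps is not exact.
\end{abstract}

\pacs{74.50.+r, 73.23.Hk, 42.50.Dv}
\maketitle

A small Josephson junction carrying a DC current $I$ develops Bloch
oscillations of the voltage at the frequency $I/2e$ \cite{LZ}. Microwaves of
frequency $f=\omega/2\pi$ lock these oscillations and produce Bloch (dual
Shapiro) steps at $I=2enf$. The steps have now been measured in several kinds
of circuits \cite{exp}, and their theory for a classical drive includes the
fluctuations of the environment \cite{theory}.

Odintsov and Vourdas \cite{OV} showed that steps also arise when the drive is
a squeezed vacuum, whose mean field is zero. In their theory the odd steps
are absent, and the full height of the step $n=2m$ is
\begin{equation}
\Delta V^{(0)}_{2m}=2V_0\exp\left(-\frac{\xi^2}{2}\cosh r\right)
I_m\left(\frac{\xi^2}{2}\sinh r\right).
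\label{OV}
\end{equation}
Here $V_0$ is the amplitude of the Bloch oscillations, $r$ is the squeezing
parameter, and $\xi$ is the zero-point spread of the polarization charge in
units of $e/\pi$. This result, like other work on tunneling in non-classical
fields \cite{nonclass}, takes the state of the field as given. On a step,
however, the junction delivers the power $I\bar V$ to the mode and so changes
its state. In this paper we keep this back-action to all orders.
Equation~(\ref{OV}) is recovered as the lowest term. Beyond it we find a
closed formula for the voltage [Eq.~(\ref{closed})], even steps which survive
at vanishing intensity [Eq.~(\ref{giant})], a critically enhanced second step
[Eq.~(\ref{second})], and a nonzero first step [Eq.~(\ref{first})].

As in Ref.~\cite{OV}, the junction has $E_J\gg E_C$ and stays in its lowest
band, of width $w_0\ll\hbar\omega$. Its energy is $-(w_0/2)\cos\hat q$ and its
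voltage is $V_0\sin\hat q$, where $e\hat q/\pi$ is the polarization charge and
$V_0=\pi w_0/2e$. For an ideal current bias $I=2enf$ we have, in the
interaction representation,
\begin{equation}
\hat q=n\omega t+\theta-\frac{(n-1)\pi}{2}
+\hat x\cos\omega t+\hat y\sin\omega t,\qquad [\hat x,\hat y]=2i\xi^2 ,
\end{equation}
where $\theta$ is the phase of the Bloch oscillations and
$\hat z=(\hat x,\hat y)$ are the quadratures of the mode. Averaging over a
period gives the Hamiltonian $(w_0/2)\hat h$ and the DC voltage
$\bar V=V_0\langle\hat v\rangle$, where $\hat h$ and $\hat v$ are the period
averages of $-\cos\hat q$ and $\sin\hat q$. Thus
$\hat h=\int\nu(dl)\,e^{il\cdot\hat z}$, where $\nu$ is a complex measure on
the unit circle with angular density at most $1/2\pi$ in modulus. The
operator $\hat v$ has the same form. Replacing $\hat z$ by the numbers
$z=(x,y)=\rho(\cos\varphi,\sin\varphi)$ gives the functions
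\begin{equation}
h=J_n(\rho)\sin(n\varphi+\theta),\qquad v=J_n(\rho)\cos(n\varphi+\theta).
\label{hv}
\end{equation}
It follows from the integral representation that $\nabla^2h=-h$, that all
derivatives of $h$ are bounded, and that its Hessian has norm at most $1/2$.
The recurrence relations for the Bessel functions give
\begin{equation}
|\partial_x\partial_yh|\le\tfrac14\left(|J_{n-2}(\rho)|+|J_{n+2}(\rho)|\right).
\label{hxy}
\end{equation}

The source feeds the cavity continuously, through a port of linewidth
$\kappa\ll\omega$. It is described by the standard master equation for a
squeezed reservoir \cite{Gardiner},
\begin{equation}
\dot\varrho=-\frac{iw_0}{2\hbar}[\hat h,\varrho]
+\kappa\left(c\varrho c^\dagger-\tfrac12\{c^\dagger c,\varrho\}\right),\qquad
c=\frac{e^{-r/2}\hat x+ie^{r/2}\hat y}{2\xi}.
\label{ME}
\end{equation}
Without the junction the mode relaxes to the pure squeezed vacuum of
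Ref.~\cite{OV}. The back-action is measured by
\begin{equation}
g=2\xi^2e^{\xi^2/2}\,\frac{w_0}{\hbar\kappa},\qquad \Lambda=ng,
\end{equation}
and the condition $w_0\ll\hbar\omega$ does not make it small. All our results
are statements about Eq.~(\ref{ME}).

By a stationary state we mean a stationary solution of finite energy. Such
states exist: the force exerted by the junction is bounded, so the energy
stays bounded and the time averages of $\varrho$ have limit points. Uniqueness
is not needed, since the results hold for any choice of stationary states. The
height of the step is
$\Delta V_n=\sup_\theta\bar V-\inf_\theta\bar V$.

Let $\chi(k)=\langle e^{ik\cdot\hat z}\rangle$ and
$l\wedge k=l_1k_2-l_2k_1$. From
$[e^{il\cdot\hat z},e^{ik\cdot\hat z}]
=-2i\sin(\xi^2l\wedge k)\,e^{i(k+l)\cdot\hat z}$
we obtain, in a stationary state,
\begin{equation}
k\cdot\nabla\chi+Q(k)\chi=ge^{-\xi^2/2}\int\nu(dl)\,
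\frac{\sin(\xi^2l\wedge k)}{\xi^2}\,\chi(k+l),
\label{chi}
\end{equation}
with $Q(k)=\xi^2(e^rk_1^2+e^{-r}k_2^2)$. The right-hand side is at most $g|k|$
in modulus. Integration along the ray from $0$ to $k$ then gives
$|\chi(k)-e^{-Q(k)/2}|\le g|k|$. The Gaussian term reproduces the voltage of
Ref.~\cite{OV}, and therefore
\begin{equation}
\left|\bar V-\tfrac12\Delta V_n^{(0)}\cos\theta\right|\le gV_0
\label{lowest}
\end{equation}
for all $\xi$ and $r$, with $\Delta V_n^{(0)}=0$ for odd $n$.

To treat large $g$ we use the Husimi distribution $\mu$. This is a
probability measure on the plane with the Fourier transform
$\chi(k)e^{-\xi^2|k|^2/2}$. Since $\hat v$ contains only $|l|=1$,
\begin{equation}
\bar V=V_0e^{\xi^2/2}\int v\,d\mu .
\label{Vmu}
\end{equation}
When Eq.~(\ref{chi}) is written for $\mu$, its kernel becomes
\[
g\,\xi^{-2}\sin(\xi^2l\wedge k)\,e^{\xi^2k\cdot l}
=g\,(l\wedge k)(1+\xi^2k\cdot l)+O(g\xi^4|k|^3),
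\]
uniformly for $\xi^2|k|\le1$. We introduce the classical drift (with time in
units of $2/\kappa$)
\begin{equation}
b=(-x+g\,\partial_yh,\;-y-g\,\partial_xh),\qquad \nabla\cdot b=-2,
\end{equation}
and note that $g\int\nu(dl)(l\wedge k)e^{il\cdot z}=ik\cdot(b+z)$. This leads
to the identity on which the rest of the paper is based,
\begin{equation}
\int e^{ik\cdot z}\left[ik\cdot b-Q(k)
+\xi^2(k\cdot\nabla)(k\cdot b)\right]d\mu=O(g\xi^4|k|^3).
\label{key}
\end{equation}
Its terms of first and second order in $k$ give the exact relations
\begin{equation}
\int b\,d\mu=0,\qquad
-\int z\cdot b\,d\mu=\int(\rho^2-\Lambda v)\,d\mu=2\xi^2(\cosh r+1).
\label{balance}
\end{equation}
The second relation is the balance of power. Every Husimi distribution has
$\int\rho^2d\mu\ge4\xi^2$, which bounds $\int v\,d\mu$ from below. Together
with $v\le\max J_n$ this yields
\begin{equation}
\Delta V_n\le V_0e^{\xi^2/2}\left[\max_xJ_n(x)
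+\frac{2\xi^2(\cosh r-1)}{\Lambda}\right].
\label{upper}
\end{equation}
We measure the intensity of the drive by $\epsilon=\xi^2e^r$, the variance of
its noisy quadrature. (A coherent drive needs $\rho^2\sim n^2$ to maximize the
$n$th step.) Using Eq.~(\ref{upper}) for $\Lambda\ge\sqrt\epsilon$ and
Eq.~(\ref{lowest}) otherwise, we see that no value of $\Lambda$ gives a step
higher than $V_0\max J_n$ in the limit $\epsilon\to0$.

Our first application is to strong squeezing, $r\to\infty$ at fixed $\epsilon$
and $\Lambda$. Let $\theta=0$ or $\pi$, put $\sigma=\cos\theta$, and define
\begin{equation}
G(x)=\int_0^x\frac{J_n(s)}{s}\,ds,\qquad
U(x)=\frac{x^2}{2}-\sigma\Lambda G(x),\qquad P(x)\propto e^{-U(x)/\epsilon}.
\end{equation}
We shall prove that, for every $n\ge1$,
\begin{equation}
\lim_{r\to\infty}\bar V=\sigma V_0\,
\frac{\int J_n(x)\,e^{-U(x)/\epsilon}\,dx}{\int e^{-U(x)/\epsilon}\,dx}
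\qquad\text{provided that}\qquad\langle U''\rangle_P<2 .
\label{closed}
\end{equation}
The integrals run over the real line. At $\Lambda=0$ and $n=2m$ this formula
gives the height $2V_0e^{-\epsilon/4}I_m(\epsilon/4)$, in agreement with
Eq.~(\ref{OV}).

By Eq.~(\ref{balance}) the second moments of $\mu$ are bounded. Hence every
sequence of these measures has a weakly convergent subsequence, and we may
pass to the limit in Eq.~(\ref{key}). Only the terms
$ik\cdot b-\epsilon k_1^2$ survive. The limit measure, which we again call
$\mu$, therefore obeys $\int{\cal L}F\,d\mu=0$ for all smooth $F$ of compact
support. Here ${\cal L}=b\cdot\nabla+\epsilon\partial_x^2$ generates the
process
\begin{equation}
dx=b_1\,dt+\sqrt{2\epsilon}\,dW,\qquad dy=b_2\,dt,
\label{SDE}
\end{equation}
with $W$ a Wiener process. For a stochastic equation with Lipschitz
coefficients, a probability measure with this property is invariant
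(Echeverr\'{\i}a's theorem \cite{EK}). By Eq.~(\ref{Vmu}) the voltage tends to
$V_0\int v\,d\mu$.

For $\theta=0,\pi$ the function $h$ vanishes on the axis $y=0$. Consequently
\begin{equation}
b_2=yK(x,y),\qquad K=-1-g\int_0^1(\partial_x\partial_yh)(x,sy)\,ds ,
\label{K}
\end{equation}
and both the axis and its complement are invariant. On the axis
$v=\sigma J_n(x)$ and $b_1=-U'(x)$, so the only invariant density there is
$P$. It remains to exclude an invariant measure on the complement.

The function $K$ and its gradient are bounded. By Eq.~(\ref{hxy}),
$K\to-1$ as $|x|\to\infty$, uniformly in $y$. Moreover $K(x,0)=U''(x)-2$,
because $\nabla\cdot b=-2$. The proviso in Eq.~(\ref{closed}) thus says that
$K(x,0)$ has a negative mean with respect to $P$. Choose $R$ so large that
$K\le-1/2$ for $|x|\ge R$ and that the mean $K_R$ of $K(x,0)$ with respect to
$P$ restricted to $[-R,R]$ is negative. Define $\psi(x)$ by
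\[
\psi'(x)=\frac{1}{\epsilon P(x)}\int_{-R}^x[K_R-K(s,0)]P(s)\,ds
\qquad(|x|\le R),
\]
and $\psi'=0$ elsewhere. Then $\psi$ is bounded, $\psi'$ is Lipschitz, and
\[
\epsilon\psi''-U'\psi'+K(x,0)\le-2\eta,\qquad 2\eta=\min(|K_R|,1/2).
\]
For $F=|y|^\alpha e^{\alpha\psi(x)}$ it follows that
\begin{equation}
{\cal L}F=\alpha F\left[K+b_1\psi'+\epsilon\psi''+\alpha\epsilon\psi'^2\right]
\le-\alpha\eta F
\end{equation}
in a strip $0<|y|\le\delta$, if the positive numbers $\alpha$ and $\delta$ are
small enough. So $e^{\alpha\eta t}F$, stopped on leaving the strip, is a
positive supermartingale. Since $\psi$ is bounded, the maximal inequality
gives a $\delta'>0$ such that a trajectory starting with $|y|\le\delta'$ stays
in the strip forever with probability at least $1/2$. On this event $y\to0$
almost surely.

The region $|y|\le\delta'$ can be reached from any point. Indeed, $b_1+x$ is
bounded, so by Girsanov's theorem the law of $x$ on a finite time interval is
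equivalent to that of an Ornstein--Uhlenbeck process. With positive
probability, therefore, $x$ exceeds $R$ after a unit time and remains there
for any prescribed time, during which $|y|$ decays at a rate of at least
$1/2$. Thus $y\to0$ with positive probability from every initial point. For a
stationary process with $y\ne0$ this is impossible: the probability of
$|y|<\delta''$ would have a positive lower bound independent of $\delta''$.
All limit measures are hence equal to $P$ on the axis, and Eq.~(\ref{closed})
is proved.

We next take $n\ge4$ even and let the intensity $\epsilon$ tend to zero.
Equation~(\ref{OV}) then gives the vanishing height
$2V_0(\epsilon/8)^{n/2}/(n/2)!$. To evaluate Eq.~(\ref{closed}) we need the
shape of the even function $G$. In the variable $\ln s$, Bessel's equation is
that of an oscillator with the increasing stiffness $s^2-n^2$. By Sturm's
comparison theorem the areas of the successive lobes of $J_n$ decrease in this
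variable. Hence $0<G(x)\le G(j_n)$ for $x\ne0$, where $j_n$ is the first
positive zero of $J_n$.

For $\theta=\pi$ the potential $U=x^2/2+\Lambda G$ has its only global minimum
at $x=0$, where $U''=1$. The distribution $P$ concentrates there as
$\epsilon\to0$, uniformly for bounded $\Lambda$. The proviso in
Eq.~(\ref{closed}) is met, and $\bar V/V_0\to0$.

For $\theta=0$ the potential is $U=x^2/2-\Lambda G$. Put
\begin{equation}
\Lambda_n=\min_{x>0}\frac{x^2}{2G(x)}=\frac{x_n^2}{2G(x_n)},\qquad
\gamma_n=-\frac{x_nJ_n'(x_n)}{J_n(x_n)} .
\end{equation}
The bound $G\le G(j_n)$ and the equality $G'(j_n)=0$ imply $x_n<j_n$, so that
$J_n(x_n)>0$. The product formula for $J_n$ shows that $xJ_n'/J_n$ decreases
strictly from $n$ to $-\infty$ on $(0,j_n)$. Hence $J_n/x^2$ first rises and
then falls, and $U'=x(1-\Lambda J_n/x^2)$ has at most two zeros in this
interval. At $\Lambda=\Lambda_n$ they are the top of a barrier and the point
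$x_n$, which lies on the falling side. The global minima of $U$ are then
exactly $0$ and $\pm x_n$, with $U''(0)=1$ and $U''(x_n)=2+\gamma_n>0$.

Now set $\Lambda=\Lambda_n+\beta\epsilon$ with $\beta$ fixed. By Laplace's
method, $P$ tends to a distribution with weight $1-p$ at the origin and total
weight $p$ at $\pm x_n$, where
\begin{equation}
\frac{p}{1-p}=\frac{2e^{\beta G(x_n)}}{\sqrt{2+\gamma_n}} .
\end{equation}
Any $p$ between $0$ and $1$ is obtained for a suitable $\beta$. Since
$\langle U''\rangle_P\to1+p(1+\gamma_n)$, Eq.~(\ref{closed}) applies for small
$\epsilon$ whenever $p(1+\gamma_n)<1$. Subtracting the voltage at
$\theta=\pi$, we arrive at our main result:
\begin{equation}
\liminf_{\epsilon\to0}\,\liminf_{r\to\infty}\frac{\Delta V_n}{V_0}
\ge p\,J_n(x_n)\qquad\text{for every}\qquad
0<p<\frac{1}{\max(1,1+\gamma_n)} .
\label{giant}
\end{equation}

For $n=4$ one has $4G=1-J_0-2J_2-J_4$, and the condition $J_4=2G$ for $x_4$
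becomes $J_0+2J_2+3J_4=1$. Tabulated values of the Bessel functions give
$x_4\approx5.345$, $\Lambda_4\approx71.5$, $J_4(x_4)\approx0.3996$ and
$\gamma_4\approx0.064$. The fourth step therefore exceeds $0.37V_0$ for a
suitable $\beta$, to be compared with the upper bound
$V_0\max J_4\approx0.40V_0$. Equation~(\ref{OV}) gives $V_0\epsilon^2/64$ at the
same intensity. Even its largest value over all $\xi$ and $r$ is only
$2V_0\max_se^{-s}I_2(s)\approx0.24V_0$.

The effect does not require fine tuning: the double limit in
Eq.~(\ref{giant}) is positive for {\em every} fixed $\Lambda>\Lambda_n$. To see
this, take $\theta=0$. Any limit measure is a mixture of $P$ and an invariant
measure $\mu'$ off the axis. By It\^o's formula for $\rho^2$, each of them
obeys $\Lambda\langle v\rangle=\langle\rho^2\rangle-\epsilon$. For $P$ the mean
of $\rho^2$ stays away from zero as $\epsilon\to0$, because
$\min U<0=U(0)$. For $\mu'$ we use
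\[
\frac{\ln|y(t)|-\ln|y(0)|}{t}=\frac1t\int_0^tK\,dt' .
\]
The left-hand side tends to zero in probability by stationarity, and the
right-hand side is bounded. Hence $\int K\,d\mu'=0$. Equations~(\ref{hxy}) and
(\ref{K}), with $|J_m(\rho)|\le\rho^2/8$ for $m\ge2$, give
$|1+K|\le g\rho^2/16$. It follows that $\int\rho^2d\mu'\ge16/g$ for all
$\epsilon$. So $\bar V/V_0$ stays away from zero at $\theta=0$, while it tends
to zero at $\theta=\pi$.

The origin of these steps can be pictured as follows. For $n\ge4$ and large
$\Lambda$ the noiseless cavity is either empty or in a state of
self-oscillation, in which each phase slip emits $n$ photons. The lines $h=0$
are invariant under the flow. The junction emits along one half of them and
absorbs along the others. A change of $\theta$ merely rotates this pattern, so
that isotropic noise produces no step. Squeezed noise, however, acts along one
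direction. If it points along an emitting line, it carries the field over the
barrier. If it points along an absorbing line, the field returns to the
origin. Weakening the noise makes the switching rarer but does not reduce the
voltage once it has occurred, since the power is supplied by the current
source.

The two lowest steps can be treated at {\em arbitrary} fixed $r$, in the limit
$\xi\to0$. Here it is convenient to rotate the coordinates so that $\theta$
disappears from Eq.~(\ref{hv}). Equations~(\ref{key}) and (\ref{balance}) keep
their form, and the diagonal elements of $Q$ become $\xi^2d_\pm$, where
\begin{equation}
d_\pm=\cosh r\pm\sinh r\cos(2\theta/n).
\end{equation}
The arguments below apply along any convergent sequence of phases, so the
limits are uniform in $\theta$.

For $n=2$ the origin loses its stability at $\Lambda=8$. We put
$\Lambda=8(1+\beta\xi)$ with $\beta$ fixed, and write $8v=B(\rho)(x^2-y^2)$ with
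$B=8J_2(\rho)/\rho^2$. One has $|B|<1$ for $\rho>0$, $B=1-\rho^2/12+O(\rho^4)$,
and $B\to0$ at infinity. Therefore
\[
\rho^2-8v=(1-B)x^2+(1+B)y^2\ge C^{-1}\left[y^2+\min(\rho^4,\rho^2)\right],
\]
where $C$ denotes constants independent of $\xi$. Let $M$ be the mean of the
last bracket with respect to $\mu$. Since $v^2\le C\min(\rho^4,\rho^2)$,
Eq.~(\ref{balance}) gives $M\le C\xi^2+C\xi\sqrt M$, that is, $M=O(\xi^2)$. In
particular $u=x/\sqrt\xi$ has a bounded fourth moment in the region $|x|\le1$,
and the region $|x|>1$ contributes only $O(\xi^2)$ to $\int x^2d\mu$.

We insert $k=(s/\sqrt\xi,0)$ into Eq.~(\ref{key}) and divide by $\xi$. The
remainder tends to zero. So does the term $s^2\partial_xb_1$, because $\mu$
concentrates at the origin, where $\partial_xb_1=\beta\xi$. The drift $b_1$ is
even in $y$, so that $b_1(x,y)=b_1(x,0)+O(y^2)$. The correction contributes
$O(M/\xi^{3/2})\to0$. Finally,
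\[
\xi^{-3/2}b_1(x,0)=\xi^{-1}u\left[(1+\beta\xi)B(x)-1\right]\to\beta u-u^3/12 .
\]
This expression is bounded by $C(|u|+|u|^3)$ for $|x|\le1$ and by
$Cx^2/\xi^{3/2}$ for $|x|>1$. The moment bounds thus allow us to pass to the
limit, and any limit distribution of $u$ satisfies
\[
\left\langle e^{isu}\left[is(\beta u-u^3/12)-d_+s^2\right]\right\rangle=0
\]
for all $s$. This is the Fourier transform of a first-order equation for the
density, whose only normalized solution is proportional to
$\exp[(\beta u^2/2-u^4/48)/d_+]$. Since
$\int v\,d\mu=\frac18\int x^2d\mu+O(M)$, we obtain
$\bar V/V_0=\xi\langle u^2\rangle/8+o(\xi)$. At the threshold $\beta=0$ one has
$\langle u^2\rangle=\sqrt{48d_+}\,\Gamma(3/4)/\Gamma(1/4)$, and $d_+$ ranges
from $e^{-r}$ to $e^r$. Hence
\begin{equation}
\frac{\Delta V_2}{V_0}=\sqrt3\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\,
\xi\sinh\frac r2+o(\xi)\approx0.585\,\xi\sinh\frac r2 .
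\label{second}
\end{equation}
Equation~(\ref{OV}) gives $(\xi^2/2)\sinh r$ for this ratio. The enhancement
factor $0.585/[\xi\cosh(r/2)]$ grows without bound as $\xi\to0$.

The last application is to the step $n=1$, with $0<\Lambda<2$. The bound on
the Hessian of $h$ makes the drift contracting,
\[
(z-z')\cdot[b(z)-b(z')]\le-(1-\Lambda/2)|z-z'|^2 .
\]
Its only zero is $z_0=(x_0,0)$, where $x_0^2=\Lambda J_1(x_0)$ and $0<x_0<1$.
The Jacobian at this point is $A={\rm diag}(-a,a-2)$, with
\[
a=1+x_0J_2(x_0)/J_1(x_0),\qquad 1<a<2 .
\]
Put $u=(z-z_0)/\xi$. By Eq.~(\ref{balance}) the mean of $-u\cdot b/\xi$ equals
$d_++d_-+2$. Since $-u\cdot b/\xi\ge(1-\Lambda/2)|u|^2$, the second moments of
$u$ are bounded. Equation~(\ref{key}) with $k=s/\xi$ becomes in the limit
\[
\left\langle e^{is\cdot u}\left[is\cdot Au-Q(s)/\xi^2+s\cdot As\right]
\right\rangle=0 .
\]
This is the stationary equation of an Ornstein--Uhlenbeck process. Its
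solution is a centered Gaussian with the variances
\[
\Sigma_x=1+\frac{d_+}{a},\qquad \Sigma_y=1+\frac{d_-}{2-a}.
\]
The Gaussian mean of $-u\cdot Au$ is again $d_++d_-+2$. No part of the mean of
the nonnegative function $-u\cdot b/\xi$ is lost in the limit, so $|u|^2$ is
uniformly integrable. We may therefore expand $\int b_1d\mu=0$ to second order.
As $b_1$ is even in $y$, this gives
\[
2a\int(x-x_0)\,d\mu=\xi^2\left(\Sigma_x\,\partial_x^2b_1
+\Sigma_y\,\partial_y^2b_1\right)+o(\xi^2),
\]
with the derivatives taken at $z_0$. The function $\phi=\Lambda J_1(x)/x$
obeys $\phi''+3\phi'/x+\phi=0$, with $\phi(x_0)=x_0$ and $\phi'(x_0)=1-a$.
Together with $\nabla^2h=-h$ this yields
\[
x_0\,\partial_x^2b_1=3(a-1)-x_0^2,\qquad x_0\,\partial_y^2b_1=-3(a-1).
\]
Consequently
\[
\int\rho^2d\mu=x_0^2+\frac{\xi^2}{a}\left[(4a-3-x_0^2)\Sigma_x
+(3-2a)\Sigma_y\right]+o(\xi^2).
\]
By Eq.~(\ref{balance}), the part of this expression proportional to
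$\cos2\theta$ determines the step:
\begin{equation}
\frac{\Delta V_1}{V_0}=\frac{2\xi^2\sinh r}{\Lambda}\,
\frac{2(a-1)(3-a)-x_0^2(2-a)}{a^2(2-a)}+o(\xi^2).
\label{first}
\end{equation}
The relation $4J_2/x=J_1+J_3$ implies $x_0^2\le4(a-1)$, so the numerator is at
least $2(a-1)^2>0$. The first step is thus open, and it has the same order in
$\xi$ and the same dependence on $r$ as the highest step in Eq.~(\ref{OV}). For
small $\Lambda$ its height is $V_0\Lambda^3\xi^2\sinh r/48$, which explains why
it is missing from the lowest-order theory.

It remains to place these results among earlier ones. The same Hamiltonian
describes a voltage-biased junction in series with a cavity, so our formulas
apply to ordinary Shapiro steps as well. For that circuit with an unsqueezed
reservoir, the averaged Hamiltonian and its fixed points were obtained in
Ref.~\cite{JP}. Lang and Armour \cite{LA} studied the bistability at $n\ge3$
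numerically. The quartic distribution at a parametric threshold is also known
\cite{crit}. An unsqueezed reservoir has no phase, and in these works the DC
response does not depend on $\theta$; locking has been treated for a coherent
injected signal \cite{Danner}. The time evolution of a non-classical mode
coupled to a dissipative dual junction was studied in Ref.~\cite{Kon}. The
idea that the noise along a path decides the occupation of competing states is
due to Landauer \cite{Landauer}, and the supermartingale used above is a
standard tool for invariant sets of diffusions \cite{Bax}. What is new here,
to our knowledge, is the stationary response to the phase of a squeezed
vacuum beyond lowest order, Eqs.~(\ref{closed}), (\ref{giant}), (\ref{second})
and (\ref{first}).

The order of the limits in Eq.~(\ref{giant}) should be kept in mind. We have
not estimated how large $r$ must be at a given $\epsilon$, and we make no claim
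for $\epsilon\to0$ at fixed $r$. For $r\to\infty$ only the anisotropy of the
fluctuations matters, so classical noise confined to one quadrature would act
in the same way; this is also true of Eq.~(\ref{OV}) in that limit. The time
needed to reach the stationary state is expected to grow exponentially with
$1/\epsilon$. Experiments should therefore use moderate intensities, for which
Eq.~(\ref{closed}) gives the voltage directly. The odd steps above the first
and the effect of a finite bias resistance are left open.

\end{document}
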